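\documentclass{epl}
\usepackage{amsmath,amssymb}
\title{The strongest magnetic interaction that a quantum corral can mediate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Limit to magnetic interactions in quantum corrals}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
We find the largest exchange energy that any quantum corral can produce between two magnetic impurities a large distance $R$ apart. It is $\pi\hbar v_F/4R$, for every nonzero value of the local exchange $J$. The upper bound is uniform in the confining potential, is non-perturbative, and holds for quantum spins, including Kondo and Anderson impurities. For Ising spins we also obtain a bound at all distances and temperatures. We construct corrals that approach the limit, with either ferromagnetic or antiferromagnetic coupling.
\end{abstract}

Atomic manipulation makes it possible to shape the electron gas through which two adsorbed spins interact. After the observation of spectroscopic mirages on Cu(111)~\cite{Mano}, Correa, Hallberg and Balseiro~\cite{CHB} computed the spin polarization induced by an impurity inside a corral. They found a magnetic mirage at the empty focus of an ellipse. They concluded that, when a resonance lies at the Fermi energy, the RKKY interaction can greatly exceed that of the open surface, which decays as $1/R^2$.

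Corral-mediated coupling has also been obtained from many-body models~\cite{Aligia} and from first principles~\cite{Step}, and corrals have been optimized numerically to produce prescribed couplings~\cite{CRB}. In two dimensions, focusing by a graphene $p$-$n$ junction slows the decay to $1/R$, at second order in $J$~\cite{Zhang}. The same power governs one-dimensional rings~\cite{Du} and wires, where the interaction of two static scatterers is known at any strength~\cite{Recati}. These works treat particular geometries or search among them. They do not tell us how much a better corral could achieve.

Here we solve this optimization problem at large distance. The answer is the energy
\begin{equation}
E_*=\frac{\pi}{4}\,\frac{\hbar v_F}{R}, \label{Estar}
\end{equation}
where $v_F$ is the Fermi velocity of the open surface. Neither sharper resonances, nor better focusing, nor Kondo correlations can give more. The number itself is familiar from wires, where the interaction of two perfect mirrors varies with their phases over a range $E_*/2$ per spin direction~\cite{Recati}. What is new is that it bounds every geometry, that it does so for interacting quantum impurities, and that a two-dimensional corral approaches it however small $J$ is.

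To state these results precisely we set $\hbar^2/2m^*=k_B=1$, so that $\varepsilon_F=k_F^2$ and $E_*=\pi k_F/2R$. The Hamiltonian is
\begin{equation}
H=H_0+\sum_{i=1,2}(A_i+W_i),\qquad
H_0=\sum_\sigma\int d{\bf r}\,\psi^\dagger_\sigma\,(h-\varepsilon_F)\,\psi_\sigma ,
\qquad h=-\nabla^2+V({\bf r}). \label{ham}
\end{equation}
The electrons occupy a bounded region with hard walls, which may be the corral itself or an arbitrarily large box around a leaky fence. The potential is bounded and is otherwise restricted only by $h\ge0$. This holds for any repulsive fence; in general one measures $\varepsilon_F$ from a point at or below the lowest level. None of our bounds depends on the region or on $V$.

The term $A_i$ acts on the finitely many internal states of impurity $i$. The term $W_i$ couples these states to the operators $c_{i\sigma}$ of one normalized conduction orbital $u_i$, whose finite size provides the high-energy cutoff. Both terms are even in fermion operators. We call $R$ the distance between the supports of $u_1$ and $u_2$, and put $w=\|W_1\|+\|W_2\|$. This class includes Anderson impurities and the {\it s-d} model with either sign of $J$,
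\begin{equation}
W_i=-J\,{\bf S}_i\cdot c_i^\dagger\boldsymbol\sigma c_i,\qquad A_i=-{\bf B}_i\cdot{\bf S}_i . \label{sd}
\end{equation}
It also includes the Ising coupling $-JS_i^z\,c_i^\dagger\sigma^zc_i$ used in the calculations of ref.~\cite{CHB}.

Let $H(\varphi)$ be obtained by rotating all spin variables in $A_2+W_2$ through an angle $\varphi$ about any fixed axis, and let $E(\varphi)$ be its ground-state energy. For the model (\ref{sd}) this amounts to turning the local field ${\bf B}_2$. The difference $E(\varphi)-E(0)$ defines the exchange energy without perturbation theory. We prove three statements.

(A) {\it For Ising spins $S_i^z=\pm S$, put $j=|J|S$, $k_j=\sqrt{\varepsilon_F+j}$ and $\kappa_n={\rm Im}\sqrt{k_j^2+i(2n+1)\pi T}$. In every corral and for every $R>0$, the grand potentials and ground-state energies of the parallel and antiparallel configurations obey}
\begin{equation}
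|F_{\uparrow\uparrow}-F_{\uparrow\downarrow}|\le4T\sum_{n\ge0}\ln\coth(\kappa_nR),\qquad
|E_{\uparrow\uparrow}-E_{\uparrow\downarrow}|\le\frac{\pi k_j}{2R}\Big(1+\frac{\pi^2}{16k_j^2R^2}\Big). \label{A}
\end{equation}

(B) {\it For arbitrary impurities, put $\xi=k_FR$, $g=1+w/\varepsilon_F$ and $\lambda=[(9\ln\xi+3g)/\xi]^{1/2}$. If $\xi\ge6$ and $\lambda\le1$, then in every corral and for every $\varphi$,}
\begin{equation}
|E(\varphi)-E(0)|\le(1+7\lambda)\,E_* . \label{B}
\end{equation}

(C) {\it Let $u_1,u_2$ be translates of a fixed real, radial, compactly supported orbital $u$ with $\int u\ne0$. Fix $J\ne0$ and a sufficiently large width $b$. For each choice of sign there is a family of rectangular corrals of width $b$, with $V\ge0$, in which Ising spins have}
\begin{equation}
\lim_{R\to\infty}\frac{E_{\uparrow\uparrow}-E_{\uparrow\downarrow}}{E_*}=\mp\sqrt{1-\Big(\frac{\pi}{k_Fb}\Big)^2}. \label{C}
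\end{equation}

The bound (\ref{B}) does not involve the local fields. In a given corral, the model (\ref{sd}) with ${\bf B}_i=\pm B\hat z$ gives the Ising energy difference as $B\to\infty$, because spin flips then shift the energy by at most $w^2/(B-2w)$. Statements (B) and (C) therefore yield, for the isotropic quantum model with such orbitals and any fixed $S$ and $J\neq0$,
\begin{equation}
\lim_{R\to\infty}\;R\,\sup|E(\varphi)-E(0)|=\frac{\pi}{4}\,\hbar v_F . \label{main}
\end{equation}
The supremum runs over all corrals, local fields and rotations.

Geometry enters the upper bounds through a single fact. The wave equation $\partial_t^2\chi=-h\chi$ propagates with unit speed for any bounded potential and hard walls~\cite{fps}. Hence
\begin{equation}
\langle u_2|\cos(t\sqrt h)|u_1\rangle=0\qquad\text{for }|t|\le R, \label{fps}
\end{equation}
and the same holds with $h+j$ in place of $h$.

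\medskip
We begin with Ising spins and statement (A). Each electron spin species sees one of the operators
\[
h_{\tau\tau'}=h+j\tau|u_1\rangle\langle u_1|+j\tau'|u_2\rangle\langle u_2|\ \ge\ -j,\qquad \tau,\tau'=\pm .
\]
In terms of the propagator $G_{il}(z)=\langle u_i|(z-h)^{-1}|u_l\rangle$ of the empty corral, their perturbation determinants are
\[
D_{\tau\tau'}=(1-j\tau G_{11})(1-j\tau'G_{22})-j^2\tau\tau'G_{12}G_{21}.
\]
Parallel impurities involve $h_{++}$ and $h_{--}$, and antiparallel ones involve $h_{+-}$ and $h_{-+}$. The Matsubara representation of the grand potential gives
\begin{gather}
F_{\uparrow\uparrow}-F_{\uparrow\downarrow}=-2T\sum_{n\ge0}\ln|Y(\varepsilon_F+i(2n+1)\pi T)|
\ \xrightarrow[T\to0]{}\ -\frac1\pi\int_0^\infty\ln|Y(\varepsilon_F+i\omega)|\,d\omega, \label{mats}\\
Y=\frac{D_{++}D_{--}}{D_{+-}D_{-+}}=1-\frac{4j^2G_{12}G_{21}}{D_{+-}D_{-+}} . \label{Y}
\end{gather}

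Write $z=k^2-j$ with $\kappa={\rm Im}\,k>0$. The function $Y$ is the quotient of the two ratios
\[
D_{+\tau'}/D_{-\tau'}=1+2j\langle u_1|(h_{-\tau'}-z)^{-1}|u_1\rangle,\qquad\tau'=\pm .
\]
For non-real $z$ both lie in the same open half-plane as $z$, and for real $z<-j$ both are positive. The difference of their principal logarithms therefore defines $\ln Y$ as an analytic function of $k$ with $|{\rm Im}\ln Y|<\pi$. It follows that $\Phi(k)=\tanh(\frac14\ln Y)$ is analytic, with $|\Phi|<1$, in the whole upper half-plane.

On the other hand, $|G_{il}|\le\kappa^{-2}$, and eq.~(\ref{fps}) gives
\[
G_{21}=\frac1{ik}\int_R^\infty e^{ikt}\langle u_2|\cos(t\sqrt{h+j})|u_1\rangle\,dt,
\qquad |G_{21}|,\,|G_{12}|\le\frac{e^{-\kappa R}}{\kappa^2}.
\]
By eq.~(\ref{Y}), $\Phi=O(e^{-2\kappa R})$ at large $\kappa$, uniformly in ${\rm Re}\,k$. Thus $\Phi e^{-2ikR}$ is bounded in the upper half-plane. Its modulus is at most $e^{2\kappa'R}$ on the line ${\rm Im}\,k=\kappa'$, and by the Phragm\'en--Lindel\"of principle also above that line. Letting $\kappa'\to0$ gives $|\Phi|\le e^{-2\kappa R}$, so that
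\begin{equation}
|\ln Y|\le4\,{\rm artanh}\,e^{-2\kappa R}=2\ln\coth(\kappa R). \label{point}
\end{equation}

Inserted in eq.~(\ref{mats}), this proves the first inequality in (\ref{A}). For the second, use $\kappa$ as integration variable. Then $\omega=2\kappa\sqrt{k_j^2+\kappa^2}$ and $d\omega/d\kappa\le2k_j+3\kappa^2/k_j$. The integrals $\int_0^\infty\ln\coth x\,dx=\pi^2/8$ and $\int_0^\infty x^2\ln\coth x\,dx=\pi^4/192$ complete the proof.

\medskip
For quantum impurities there is no determinant formula, and we prove (B) variationally, with a gradual spin twist of the Lieb--Schultz--Mattis type~\cite{LSM}. A twist in real space would act on all the electrons between the impurities and would cost too much. We twist instead along the states that a wave emitted by the first impurity reaches in succession. They form a continuous version of Wilson's chain, known in spectral theory from the work of Krein~\cite{chain}. The main difficulty is that, in an arbitrary corral, this chain might hold many electrons. We prevent this by giving the impurity orbital a very small component on a fictitious clean wire.

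The wire has length $L=(1+\lambda)R$ and levels $|n\rangle$, $n\ge1$, with energies $q_n^2$, where $q_n=(n-\frac12)\pi/L$. Let $\tilde h$ be the direct sum of $h$ and the wire Hamiltonian, and define
\begin{equation}
\tilde u=\sqrt{1-\eta^2}\;u_1+\eta\,a,\qquad a=\sum_{n\ge1}a_n|n\rangle,\qquad a_n=\frac{\sqrt2}{Lq_n},\qquad\eta=\frac1{g\xi^2}.
\end{equation}
Both $a$ and $\tilde u$ are normalized. Let $\tilde W_1$ be $W_1$ with $u_1$ replaced by $\tilde u$. The replacement is a rotation through $\arcsin\eta$ whose second-quantized generator has norm 2, so
\begin{equation}
\|\tilde W_1-W_1\|\le4w\arcsin\eta\le2\pi\eta w . \label{swap}
\end{equation}
Our reference state $\Psi$ is the product of a ground state of $H(0)$ and the Fermi sea of the wire. Its one-electron density matrix $\gamma$ satisfies $0\le\gamma\le1$.

To define a coordinate along the chain, take two copies of the orbital space and set
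\[
K=\begin{pmatrix}0&\sqrt{\tilde h}\\ \sqrt{\tilde h}&0\end{pmatrix},\qquad U_t=e^{itK}.
\]
Let $Q_r$ project on the closed span of the vectors $U_t(\tilde u,0)$ with $|t|\le r$. These projectors increase with $r$ and satisfy
\begin{equation}
U_tQ_rU_t^\dagger\le Q_{r+|t|}. \label{shift}
\end{equation}
Combining $t$ and $-t$ shows that $Q_r$ is block diagonal. The upper block of $Q_R$, which we call $P$, projects on the closed span of $\cos(t\sqrt{\tilde h})\tilde u$, $0\le t\le R$. For $0<R'<R$ we define
\begin{equation}
X=\int_0^{R'}(1-Q_r)\,dr ,
\end{equation}
and use the same letter for its upper block. By construction $X\tilde u=0$, and by eq.~(\ref{fps}) $Xu_2=R'u_2$.

We now show that $X$ acts like the position on a line. Equation (\ref{shift}) gives
\[
X-U_tXU_t^\dagger\le\int_0^{R'}(Q_{r+|t|}-Q_r)\,dr\le|t| .
\]
Using both signs of $t$, we get $\|[U_t,X]\|\le|t|$. Hence $X$ preserves the domain of $K$, and the velocity $\dot X=i[K,X]$ is the strong limit of $[U_t,X]/t$ as $t\to0$, with $\|\dot X\|\le1$. If $Q_R\chi=0$ and $|t|\le R-R'$, then $X$ acts as the number $R'$ on both $\chi$ and $U_t\chi$. Therefore $\dot X=\dot XQ_R$.

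The velocity also commutes with $X$. To see this, take $t=R'/M$ with $M$ an integer, and let $X_t=t\sum_{l=0}^{M-1}(1-Q_{lt})$. This operator commutes with $X$, obeys $0\le X_t-X\le t$, and has its spectrum in $\{0,t,\dots,Mt\}$. If an operator $C$ is block tridiagonal with respect to these eigenvalues, then $\|[X_t,C]\|\le2t\|C\|$. Consequently $\|[X,C]\|\le4t\|C\|$, and $[X,C]$ is again block tridiagonal. By eq.~(\ref{shift}) this applies to $C=U_t$, so $\|[X,[X,U_t]]\|\le16t^2$. Dividing by $t$ and letting $M\to\infty$ gives $[X,\dot X]=0$.

It follows that $Ke^{isX}=e^{isX}(K+s\dot X)$. Taking squared norms, we find for any orbital $\chi$ of finite energy
\begin{equation}
\langle e^{isX}\chi|\tilde h|e^{isX}\chi\rangle\le\langle\chi|\tilde h|\chi\rangle
+2s\,{\rm Re}\,\langle K(\chi,0)|\dot X(\chi,0)\rangle+s^2\langle\chi|P|\chi\rangle . \label{boost}
\end{equation}

Choose $z$ along the rotation axis and let $0\le\varphi\le2\pi$. The twist is $\exp[-i\varphi(S_2^z+\hat X/2R')]$, where $\hat X$ is the second quantization of $X\sigma^z$. It leaves $A_1+\tilde W_1$ unchanged, rotates $A_2+W_2$ through $\varphi$, and conserves the electron number. By eq.~(\ref{boost}) with $s=\mp\varphi/2R'$, it raises the band energy of $\Psi$ by at most
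\[
\varphi I+\frac{\varphi^2{\cal N}}{4R'^2},\qquad{\cal N}={\rm Tr}\,\gamma P .
\]
Here $I$ is a finite real number independent of $\varphi$, and the trace includes spin.

The angles $\varphi$ and $\varphi-2\pi$ give the same rotated Hamiltonian. We mix the two twisted states with weights $1-\varphi/2\pi$ and $\varphi/2\pi$. The linear terms cancel, and the mean squared angle is $\varphi(2\pi-\varphi)\le\pi^2$. We use eq.~(\ref{swap}) once before and once after the twist. Finally we trace out the wire, whose energy cannot be below its initial value. The result is a state $\varrho$ of the physical system with
\begin{equation}
E(\varphi)\le{\rm Tr}\,\varrho H(\varphi)\le E(0)+\frac{\pi^2{\cal N}}{4R'^2}+4\pi\eta w . \label{trial}
\end{equation}

It remains to count the electrons in the chain. We do this by oversampling, in the spirit of Landau's dimension counts for band-limited functions~\cite{Landau}. Put $\delta=\lambda k_F$. Let $\Pi$ project on the states with $\sqrt{\tilde h}\le k_F+\delta$, and let $N$ be the number of wire levels with $q_n<k_F+2\delta$. Let $m$ be the smallest integer not below $\ln(g\xi^3)$. The hypotheses of (B) imply
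\begin{equation}
N\le\frac{(1+5\lambda)\xi}{\pi}+\frac12,\qquad em\le\lambda^2\xi=\lambda R\delta,\qquad\lambda\xi\ge18 . \label{num}
\end{equation}

Write ${\rm sinc}\,x=\sin x/x$. The sampling theorem states that a square-integrable function with Fourier transform supported in $[-L,L]$ equals, at each real $k$, the sum of its values at the nodes $\pm q_n$ multiplied by ${\rm sinc}[L(k\mp q_n)]$. Let $f(q)$ be a finite linear combination of functions $\cos tq$ with $0\le t\le R$. Applying the theorem to $f(q)\,{\rm sinc}^m[\lambda R(q-k)/m]$ gives
\[
f(k)=\sum_{n\ge1}f(q_n)\,[{\cal S}(q_n-k)+{\cal S}(q_n+k)],\qquad
{\cal S}(x)={\rm sinc}(Lx)\,{\rm sinc}^m(\lambda Rx/m).
\]
The chain state $\chi=f(\sqrt{\tilde h})\tilde u$ has wire components $\langle n|\chi\rangle=\eta a_nf(q_n)$. These components therefore determine its low-energy part:
\begin{equation}
\Pi\chi=\sum_{n\ge1}\langle n|\chi\rangle\,e_n,\qquad
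e_n=\frac{{\cal S}(q_n-\sqrt{\tilde h})+{\cal S}(q_n+\sqrt{\tilde h})}{\eta a_n}\,\Pi\tilde u . \label{sample}
\end{equation}

For $x\ge\delta$, eq.~(\ref{num}) gives $|{\cal S}(x)|\le e^{-m}\delta/(Lx^2)$. For $n>N$ the numbers $x_n=q_n-k_F-\delta$ are at least $\delta$ and are spaced by $\pi/L$. Thus $q_n/x_n\le3/\lambda$ and $\sum_{n>N}(\delta/x_n)^2\le1+\delta L/\pi\le\lambda\xi$, and we obtain
\begin{equation}
\sum_{n>N}\|e_n\|^2\le\frac{2e^{-2m}}{\eta^2}\sum_{n>N}\Big(\frac{q_n}{x_n}\Big)^2\Big(\frac{\delta}{x_n}\Big)^2
\le\frac{18\,\xi e^{-2m}}{\lambda\eta^2}\le\frac{18}{\lambda\xi}\le1 . \label{tail}
\end{equation}
In particular, eq.~(\ref{sample}) extends by continuity to the whole range of $P$.

Let $P'$ project on the chain states that are orthogonal to $|1\rangle,\dots,|N\rangle$. Then $P-P'$ has rank at most $N$ and holds at most $2N$ electrons. By eqs.~(\ref{sample}) and (\ref{tail}), the Hilbert--Schmidt norm of $\Pi P'$ is at most 1 for each spin direction. Splitting $\gamma^{1/2}P'$ into $\gamma^{1/2}\Pi P'+\gamma^{1/2}(1-\Pi)P'$ gives
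\[
{\rm Tr}\,\gamma P'\le4+2N_>,\qquad N_>={\rm Tr}\,\gamma(1-\Pi).
\]

To bound $N_>$, use as a trial state for $H(0)$ the free Fermi sea times a ground state of $A_1+A_2$. This shows that $\langle H_0\rangle$ in $\Psi$ exceeds its minimum by at most $2w$. Each electron counted in $N_>$ contributes at least $2\lambda\varepsilon_F$ to this excess, and the wire contains no such electron. Hence $N_>\le g/\lambda\le\lambda\xi/3$. With eq.~(\ref{num}),
\begin{equation}
{\cal N}\le2N+4+\frac{2\lambda\xi}3\le\frac{2\xi}\pi\,(1+6.5\lambda). \label{count}
\end{equation}
To leading order, the chain holds no more electrons than a clean wire of length $R$.

The excess energy in eq.~(\ref{trial}) is now at most $E_*[(R/R')^2(1+6.5\lambda)+8/\xi]$. Since $8/\xi<0.45\lambda$, this is below $(1+7\lambda)E_*$ when $R'$ is close enough to $R$. Exchanging the roles of $H(0)$ and $H(\varphi)$ completes the proof of (B).

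The trial state also constrains the spectrum when there are no local fields. Take the model (\ref{sd}) with $S=\frac12$ and ${\bf B}_i=0$. Suppose that $H$ has a nondegenerate ground state and a gap $\Delta$. By rotational invariance the impurities are in their singlet with some probability $p_s$, and in each triplet state with probability $p_t=(1-p_s)/3$. For $\varphi=\pi$ the state $\varrho$ has the weights of the singlet and of one triplet interchanged. By the Cauchy--Schwarz inequality, its weight on the ground state is at most $(2\sqrt{p_sp_t}+2p_t)^2$. Under the hypotheses of (B), therefore,
\begin{equation}
\Delta\,\big[1-(2\sqrt{p_sp_t}+2p_t)^2\big]\le(1+7\lambda)E_* . \label{gap}
\end{equation}
When the two spins lock into a singlet, $p_s\to1$ and the bracket tends to 1.

\medskip
We turn to the corrals of statement (C). They are designed to send everything that one impurity scatters into a single channel whose velocity is close to $v_F$. Let $r_0$ be the radius of $u$ and let $d=R+2r_0$. The corral is the rectangle $-b/2<x<d+b/2$, $|y|<b/2$, with impurities at $(0,0)$ and $(d,0)$. Define
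\[
p=\frac\pi b,\qquad q=\sqrt{\varepsilon_F-p^2},\qquad V_0=\varepsilon_F-2p^2,\qquad
\alpha=\sqrt{\frac2b}\int u\,\cos px\,\cos py\;d{\bf r}.
\]
We take $b>2r_0$ large enough that $V_0>0$ and $\alpha\ne0$. The potential depends only on $x$ and is symmetric about $x=d/2$, so the transverse modes do not mix. From the left wall it has three parts.

The first is a plateau $V=V_0$, ending at a point $x_0=\sqrt{bR}+O(b)$ which is a multiple of $2\pi/p$. On the plateau the lowest mode has wave number $p$ at the Fermi energy, while all other thresholds are at or above $\varepsilon_F+2p^2$. The second part is a matching section, independent of $R$, which we choose below. The third is the central region, of total length $\Lambda=R-O(\sqrt R)$. Its constant potential $0\le V_c=O(1/R)$ is adjusted so that $\Lambda\sqrt{q^2-V_c}=\vartheta$ modulo $2\pi$, with $\vartheta=0$ or $\pi/2$.

The combinations $G_{e,o}=G_{11}\pm G_{12}$ are the propagators of the left half with a Neumann or a Dirichlet condition at $x=d/2$. We evaluate them at $z=\varepsilon_F+2iqs/R$, with $s>0$ fixed and $R\to\infty$.

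Consider first the higher modes. On an unending plateau, their response to the source $u_1$ decays exponentially, at a rate $c>0$ independent of $R$. Cutting this solution off smoothly just before $x_0$ leaves a residual of norm $O(e^{-cx_0})$. Since $\|(z-h)^{-1}\|\le R/2qs$, the error in the propagator tends to zero. These modes thus add one and the same real constant to the limits of $G_e$ and $G_o$, and that constant does not depend on the matching section.

For the lowest mode, ${\rm Im}\,z$ has no effect in the limit on the first two parts, because $x_0\,{\rm Im}\,z\to0$. On the plateau, the solution that vanishes at the wall is $\cos px$. The solution that satisfies the condition at $d/2$ is $\chi=p^{-1}\sin px+\zeta\cos px$, where $\zeta$ is also the value of $\chi/\chi'$ at $x_0$. Their Wronskian is 1, so the propagator is $\cos(px_<)\,\chi(x_>)$. Altogether
\begin{equation}
G_{e,o}\to g_0+\alpha^2\zeta_{e,o}, \label{Geo}
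\end{equation}
with a real constant $g_0$ that depends only on $u$ and $b$.

The phase accumulated across the central region tends to $\theta=\vartheta+is$. At its left end, the quantity $Z=q\chi/\chi'$ therefore tends to
\[
Z_e=\cot(\theta/2),\qquad Z_o=-\tan(\theta/2).
\]

The matching section converts $Z$ into $\zeta$. We build it from layers with $V=0$ and $V=V_0$. Their transfer matrices at the Fermi energy form two periodic one-parameter groups, with generators
$\left(\begin{smallmatrix}0&1\\-q^2&0\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&1\\-p^2&0\end{smallmatrix}\right)$.
Since $p\ne q$, these generate the Lie algebra of $SL(2,\mathbb R)$. Every element of this connected group is then a finite product of such matrices~\cite{JS}, and by periodicity all thicknesses can be taken positive. In particular we can realize the increasing affine map
\begin{equation}
\zeta=\frac{Z/j-g_0}{\alpha^2}. \label{match}
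\end{equation}
This choice removes $J$ from the problem, since eq.~(\ref{Geo}) becomes $jG_{e,o}\to Z_{e,o}$. The determinants are then
\[
D_{\pm\pm}=(1\mp jG_e)(1\mp jG_o)\to\mp2\cot\theta,\qquad D_{+-}=D_{-+}=1-j^2G_eG_o\to2 .
\]
Hence $Y\to-\cot^2\theta$, which is $\coth^2s$ for $\vartheta=0$ and $\tanh^2s$ for $\vartheta=\pi/2$.

At fixed $s$, the product $\kappa R=qs/{\rm Re}\sqrt{k_j^2+2iqs/R}$ increases with $R$. The bound (\ref{point}) at any one value of $R$ is therefore an integrable majorant for all larger $R$. By dominated convergence in eq.~(\ref{mats}),
\begin{equation}
R\,(E_{\uparrow\uparrow}-E_{\uparrow\downarrow})\to\mp\frac{4q}{\pi}\int_0^\infty\ln\coth s\,ds=\mp\frac{\pi q}2 ,
\end{equation}
which proves (C). The ferromagnetic sign belongs to $\vartheta=0$, where the limiting propagator has a pole at the Fermi energy. The antiferromagnetic sign belongs to $\vartheta=\pi/2$, where the Fermi energy is midway between two poles. These signs agree with those found on and off resonance in ref.~\cite{CHB}. In the optimal corral, however, the two couplings are equally strong.

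\medskip
For the Cu(111) parameters of ref.~\cite{CHB}, $m^*=0.3m_e$ and $\varepsilon_F=450$~meV, one has $\hbar v_F\simeq4.8$~eV\,\AA. This gives $E_*\simeq38$~meV at $R=100$~\AA\ and $3.8$~meV at $1000$~\AA. The bound (\ref{A}) applies directly to corrals of present-day size. Statement (B) requires $k_FR\gtrsim35$ and becomes tight only at much larger distances. Because $|E_{\uparrow\uparrow}-E_{\uparrow\downarrow}|\le2j$, reaching the limit requires $R$ to be at least of order $\hbar v_F/j$, and the electrons must remain coherent over that length. Our optimal corral uses ideal walls and potential steps, and we do not claim that a fence of adatoms reaches the same value. Interactions among the conduction electrons, and impurities coupled to several orbitals, lie outside the model (\ref{ham}).

To conclude, we have determined how far confinement can enhance the interaction between two distant magnetic impurities:

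{\it i)} No corral gives a zero-temperature exchange energy above $\pi\hbar v_F/4R$, up to a relative correction of order $[\ln(k_FR)/k_FR]^{1/2}$. This includes quantum spins in the Kondo regime.

{\it ii)} For Ising spins, eq.~(\ref{A}) limits the coupling at every distance and temperature.

{\it iii)} Both the power $1/R$ and the constant $\pi/4$ are optimal, for every $J\ne0$.

{\it iv)} A level at the Fermi energy is not needed for the largest enhancement. In the optimal corral, the position of the levels selects the sign of the coupling.

{\it v)} The same energy limits the gap above a singlet formed by two distant impurities.

\end{document}
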